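\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp limits of the quasi-continuum approximation to the nonlinear Schr\"odinger equation with long-range dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuum limit of the discrete nonlinear Schr\"odinger equation is established with errors independent of the dispersion range. For Kac-Baker potentials of any decay rate and extent, every nonnegative standing wave of small frequency $\nu$ obeys the continuum equation supplemented by point sources of weight $\lambda=1/(C\nu)$, where $C$ is the sound speed in lattice units. Each source is one strongly excited site. Sources occur only below a threshold which tends to $\lambda=\sqrt2$ as $\nu\to0$, and this threshold is sharp. The continuum soliton is shown to be stable for powers up to order $C$. For large $C$ it coexists with a stable single-site soliton, which appears at the power $1+(\frac52+o(1))(54C^2)^{-1/5}$ and becomes the ground state by a jump at a power $2+O(1/C)$. This proves, at long range, the bistability known from numerical studies.
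\end{abstract}
\pacs{05.45.Yv, 42.65.Tg, 63.20.Pw}

\maketitle

Solitons in one-dimensional lattices arise from a balance of nonlinearity against dispersion. The nonlinear Schr\"odinger equation (NLSE) describes this balance in molecular chains, waveguide arrays and trapped condensates. A long-range (LR) dispersion gives the lattice a second length besides its spacing, so that the continuum limit involves two parameters. We study this limit for
\begin{equation}
-i\dot\psi_n+\sum_{m\neq n}J_{m-n}(\psi_m-\psi_n)+g|\psi_n|^2\psi_n=0, \label{dnls}
\end{equation}
with $n\in\mathbb Z$ and $g>0$.

Dikand\'e~\cite{dikande} expanded the dispersion function of~(\ref{dnls}) to second order and obtained a continuum NLSE in which the range enters only through a sound speed. He proposed it as valid for every range, but the derivation is formal. The rigorous results treat one fixed potential at a time. Kirkpatrick, Lenzmann and Staffilani~\cite{kls} proved weak convergence of the dynamics. Strong convergence is known for the lattice Laplacian and its fractional powers~\cite{hong}, with later work on smoother and rougher data~\cite{chauleur,ouyang}. Jenkinson and Weinstein~\cite{jw} constructed small standing waves near the continuum soliton. The opposite, anticontinuum regime is treated in~\cite{choi}, and ground states for monotone finite-range potentials in~\cite{rothos}.

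There is also evidence that a long range does more than change a coefficient. Numerical and approximate variational studies found broad and narrow stable solitons of equal power~\cite{gaididei,johansson}. Christiansen, Gaididei, Mertens and Mingaleev~\cite{cgmm} found numerically that different solitons can share one frequency. They explained this by a formal two-component ansatz in which a narrow core acts on the tail as a point source. That picture is the closest antecedent of Theorem~1 below. To our knowledge neither phenomenon has been proved.

Our goal is a continuum theory whose errors are uniform in the range. Theorem~1 gives the continuum equation obeyed by all nonnegative standing waves of small frequency, and finds the frequency at which the equation of~\cite{dikande} stops describing all of them. Theorem~2 treats smooth time-dependent solutions. Theorem~3 shows that the continuum soliton exists and is stable uniformly in the range. Theorem~4 proves bistability and gives the sharp asymptotics of its onset.

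The potentials of~\cite{dikande} are $J_\ell=Jp_\ell$, where $p_\ell=0$ unless $1\le|\ell|\le L$, and otherwise
\begin{equation}
p_\ell=\frac{r^{|\ell|-1}}{2Z_0},\qquad Z_k=\sum_{\ell=1}^L\ell^kr^{\ell-1}. \label{kb}
\end{equation}
Here $0\le r\le1$ and $1\le L\le\infty$, with $(r,L)\ne(1,\infty)$. The Kac-Baker (KB) potential has $J=J_o(1-r^L)$, with $r<1$, and the modified (MKB) potential has $J=J_o$. We choose units with $J=g=1$ and unit lattice spacing, and define the sound speed by $C^2=\frac12\sum_\ell\ell^2p_\ell\ge\frac12$. We only use that $p$ is an even probability sequence with $p_0=0$ and
\begin{equation}
p_1\ge p_2\ge\cdots,\quad Cp_1\le B,\quad \sum_\ell\ell^4p_\ell\le BC^4. \label{hyp}
\end{equation}
In particular the $\ell^2$ norm obeys $\|p\|^2\le B/C$.

The whole family~(\ref{kb}) satisfies~(\ref{hyp}) with one absolute constant $B$. Indeed, let $R=\min\{L,(1-r)^{-1}\}$. Comparison with $L^{k+1}$ and with the $k$th derivative of the geometric series gives $Z_k\le k!R^{k+1}$. Since $r^{\ell-1}\ge1/e$ for $\ell\le R$, also $Z_k\ge\lfloor R\rfloor^{k+1}/(e(k+1))$. Hence $1/p_1$ and $C$ are of order $R$, and the fourth moment is of order $R^4$.

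Unless stated otherwise, the positive constants $c$ and $K$, the symbol $O(\cdot)$, and the meaning of ``small $\nu$'' depend only on $B$. They are thus \emph{independent of $r$ and $L$}.

Write $A\psi=\psi-p*\psi$. Equation~(\ref{dnls}) has global solutions in $\ell^2$, which conserve the power and the energy,
\[
N=\|\psi\|^2,\qquad H=\langle\psi,A\psi\rangle-\tfrac12\sum_n|\psi_n|^4 .
\]
A standing wave $\psi_n=\phi_ne^{-i\nu t}$ with real $\phi$ satisfies
\begin{equation}
(1+\nu-\phi_n^2)\phi_n=(p*\phi)_n . \label{stat}
\end{equation}
By a \emph{wave} we mean a bounded nonnegative solution with $\nu>0$. It is \emph{localized} if it lies in $\ell^2$. A \emph{spike} is a site where the squared modulus exceeds $\frac12$. We use the notation
\begin{gather*}
\epsilon=\sqrt\nu,\qquad h=\epsilon/C,\qquad u=\phi/\epsilon,\\
\lambda=h/\epsilon^3=1/(C\nu),\qquad \eta=\epsilon\ln(1/\nu).
\end{gather*}
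The continuum variable is $x=hn$, and $h\le\sqrt2\,\epsilon$.

We begin with the dispersion function $\omega(q)=\sum_\ell p_\ell(1-\cos q\ell)$, which must be controlled on the whole Brillouin zone.

\medskip
\noindent\textit{Lemma 1.} For all real $q$, $0\le C^2q^2-\omega(q)\le BC^4q^4/24$. For $|q|\le\pi$, $\omega(q)\ge c\min\{1,C^2q^2\}$.

\smallskip
\noindent\textit{Proof.} The first claim is Taylor's inequality. By monotonicity, $p$ is a mixture of uniform distributions on the sets $\{\pm1,\dots,\pm M\}$. Let $\omega_M$ be their dispersion functions. If $M|q|\le\pi$, then $\omega_M(q)\ge2M^2q^2/(3\pi^2)$. Otherwise $\omega_M(q)\ge\frac12$, because $\sum_{\ell=1}^M\cos q\ell\le\pi/(2|q|)$. Since also $\omega_M(q')\le2\min\{1,M^2q'^2\}$, averaging over $M$ gives $\omega(q)\ge c\,\omega(q')$ for $|q'|\le|q|\le\pi$. Take $q'=\min\{|q|,\sqrt{12/B}/C\}$ and use the first claim. $\square$

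\medskip
Let $G$ be the convolution kernel of $\nu(A+\nu)^{-1}$ and let $\Gamma=p*G$. By the Neumann series both are nonnegative with sum one, and
\begin{equation}
(1+\nu)G=\nu\delta_0+\Gamma, \label{split}
\end{equation}
where $\delta_0$ is the unit vector at the origin. The continuum counterpart of $\Gamma$ is $E(x)=\frac12e^{-|x|}$, the Green function of $1-\partial_x^2$. For a sequence $f$ put
\[
\mathcal Ef(x)=h\sum_mE(x-hm)f_m,\quad [f]=\sup_I\,h\!\sum_{hm\in I}\!|f_m|,
\]
where $I$ runs over intervals of length one. Both $\mathcal Ef$ and its derivative are bounded by $K[f]$. If $f_m=F(hm)$ with $F$ and $F'$ bounded, then $\mathcal Ef=E*F+O(h)$.

\medskip
\noindent\textit{Lemma 2.} For small $\nu$, all $n$ and all bounded $f$,
\begin{gather}
|\Gamma_n-hE(hn)|\le Kh\epsilon, \label{g1}\\
|(\Gamma*f)_n-\mathcal Ef(hn)|\le K\eta[f], \label{g2}\\
\|\Gamma\|^2=\tfrac h4(1+O(\epsilon)). \label{g3}
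\end{gather}

\noindent\textit{Proof.} By~(\ref{split}), $(1+\nu)\Gamma=\nu p+p*\Gamma$, and $\nu p_n\le Bh\epsilon$. With $\sigma(\xi)=\omega(h\xi)/\nu$,
\[
(p*\Gamma)_n=\frac h{2\pi}\int_{|\xi|\le\pi/h}\frac{(1-\nu\sigma)^2}{1+\sigma}\,e^{i\xi hn}d\xi .
\]
Lemma~1 gives $|\sigma-\xi^2|\le K\nu\xi^4$ and $\sigma\ge c\min\{\xi^2,1/\nu\}$. So for $|\xi|\le1/\epsilon$ the fraction equals $(1+\xi^2)^{-1}+O(\nu)$. By Parseval's identity the rest of the integral is at most $K\nu\|p\|^2/h\le K\epsilon$. The integral of $(1+\xi^2)^{-1}$ over $|\xi|>1/\epsilon$ is at most $2\epsilon$. This proves~(\ref{g1}). Multiplying~(\ref{g1}) by $\Gamma_n+hE(hn)$ and summing gives~(\ref{g3}).

Next put $\tilde p=p+p_1\delta_0$, so that
\[
G=\nu\sum_{k\ge0}(1+\nu+p_1)^{-k-1}\tilde p^{\,*k}.
\]
Summable even sequences that are nonincreasing in $|n|$ are positive combinations of indicators of symmetric intervals. This class is therefore closed under convolution, and it contains $\tilde p$. Hence $G_n$ is nonincreasing in $|n|$, and so is $\Gamma_n$ for $n\neq0$.

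Let $X=\ln(1/\nu)$. By~(\ref{g1}) and $\sum\Gamma_n=1$, the mass of $\Gamma$ in $|hn|>X$ is $O(\eta)$. Let $D_j$ be the maximum of $|\Gamma_n/h-E(hn)|$ over $j\le hn<j+1$. The terms with $|j|\le X+2$ contribute $O(\eta)$ to $\sum_jD_j$, by~(\ref{g1}). In any other interval, monotonicity bounds $\Gamma_n/h$ by $K$ times the mass of $\Gamma$ in the adjacent interval nearer to the origin. Thus $\sum_jD_j\le K\eta$, which implies~(\ref{g2}). $\square$

\medskip
We can now derive the continuum equation. For a nonempty set $S\subset\mathbb Z$ consider
\begin{equation}
-W''+W-W^3=\lambda'\sum_{n\in S}\delta(x-hn). \label{source}
\end{equation}
Let $\Lambda(hS)$ be the supremum of the $\lambda'\ge0$ for which~(\ref{source}) has a bounded nonnegative solution on $\mathbb R$. Write $Q(x)=\sqrt2\,\mathrm{sech}\,x$.

\medskip
\noindent\textit{Theorem 1.} Let $\nu$ be small and $C$ arbitrary.

(i) Let $\phi$ be a wave and $S$ its set of spikes. Then $\phi_n=1+O(\epsilon)$ on $S$, and $u_n=U(hn)+O(\eta)$ off $S$. Here $U\ge0$, $U+|U'|\le K$, and
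\begin{equation}
-U''+U-U^3=\lambda\sum_{n\in S}\delta(x-hn)+O(\eta), \label{cont}
\end{equation}
with a remainder that is uniform in $x$.

(ii) A given nonempty $S$ is the spike set of some wave if $\lambda<(1-K\eta)\Lambda(hS)$, and of none if $\lambda>(1+K\eta)\Lambda(hS)$.

(iii) If $\lambda>\sqrt2+K\eta$, no wave has a spike. If $\lambda<\sqrt2-K\eta$, there is a localized wave with exactly one spike.

\smallskip
\noindent\textit{Proof.} (i) Equation~(\ref{stat}) is equivalent to $u=G*u^3$, that is,
\begin{equation}
(1+\nu-\phi_n^2)u_n=(\Gamma*u^3)_n . \label{int}
\end{equation}
By~(\ref{g1}), $\Gamma_n\ge ch$ for $|hn|\le1$. Let $M=h\sum_{hn\in I}u_n^3$ for a unit interval $I$. Then~(\ref{int}) gives $u_n\ge cM$ on $I$, and cubing gives $M\ge cM^3$. Hence $[u^3]\le K$.

So $V=\mathcal Eu^3$ and $V'$ are bounded, and by~(\ref{g2}) the right side of~(\ref{int}) is $V(hn)+O(\eta)$. Off $S$ this gives first $u_n\le K$ and then $u_n=V(hn)+O(\eta)$. On $S$ it gives $\phi_n=1+O(\epsilon)$, so that $hu_n^3=\lambda(1+O(\epsilon))$. In particular $[\lambda h^{-1}1_S]\le K$. Therefore
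\[
u_n^3=V(hn)^3+\lambda h^{-1}1_S(n)+\rho_n,\qquad[\rho]\le K\eta .
\]
Applying $\mathcal E$ yields $V=U+O(\eta)$, where
\[
U=E*V^3+\lambda\sum_{n\in S}E(x-hn).
\]
Applying $1-\partial_x^2$ to this definition gives~(\ref{cont}).

(ii) We use sub- and supersolutions, together with the convexity inequality
\begin{equation}
\big((1-\theta)t+\tfrac\theta2\big)^3\le(1-\theta)t^3+\tfrac\theta8 \label{convex}
\end{equation}
for $t\ge0$ and $0<\theta<1$.

Suppose a wave with spike set $S$ exists. Let $K_1\eta$ bound the remainder in~(\ref{cont}), and take $\theta=3K_1\eta$. By~(\ref{convex}), $(1-\theta)U+\theta/2$ is a supersolution of~(\ref{source}) with $\lambda'=(1-\theta)\lambda$. The iteration
\[
W\mapsto E*W^3+\lambda'\sum_{n\in S}E(x-hn),
\]
started at zero, increases and stays below this supersolution. Its limit solves~(\ref{source}), so $(1-\theta)\lambda\le\Lambda(hS)$.

Conversely, let $W\ge0$ be a bounded solution of~(\ref{source}). It is the convolution of $E$ with the measure $W^3+\lambda'\sum\delta$. As in (i), the mass $M$ of this measure on a unit interval obeys $M\ge cM^3$. Hence $M\le K$ and $W+|W'|\le K$. Assume $(1+\nu)^{3/2}\lambda\le(1-\theta)\lambda'$, with $\theta$ to be chosen. Let $\mathcal K$ be the set of sequences $u\ge0$ with
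\begin{gather*}
u_n\le(1-\theta)W(hn)+\theta/2\quad\text{off }S,\\
\tfrac12\le\nu u_n^2\le1+\nu\quad\text{on }S .
\end{gather*}
For $u\in\mathcal K$, inequality~(\ref{convex}) gives $u^3\le f$, where
\[
f_n=(1-\theta)\big(W(hn)^3+\lambda'h^{-1}1_S(n)\big)+\theta/8 .
\]
Here $[f]\le K$ and $\mathcal Ef=(1-\theta)W+\theta/8+O(h)$. By~(\ref{g2}) and~(\ref{split}), $\Gamma*u^3\le K$ everywhere, and off $S$
\[
(G*u^3)_n\le(1-\theta)W(hn)+\theta/8+K_2\eta ,
\]
with $K_2$ independent of $\theta$. Choose $\theta=3K_2\eta$.

Define $(Tu)_n=(G*u^3)_n$ off $S$. On $S$ let $\epsilon(Tu)_n$ be the root $t\in[2^{-1/2},(1+\nu)^{1/2}]$ of
\[
t(1+\nu-t^2)=\epsilon(\Gamma*u^3)_n .
\]
The left side decreases on this interval from more than $\frac13$ to zero, so the root exists and is unique. Then $T$ maps $\mathcal K$ into itself. In the product topology $\mathcal K$ is compact and convex, and $T$ is continuous by dominated convergence. The Schauder-Tychonoff theorem gives a fixed point. It solves~(\ref{int}), and its spike set is $S$.

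(iii) Deleting sources turns a solution of~(\ref{source}) into a supersolution, so $\Lambda(hS)\le\Lambda(\{0\})$. With one source, $W'^2=W^2-\frac12W^4+\beta$ on each half-line, for a constant $\beta$. If $\beta>0$, then $W$ changes sign. Hence $|W'|\le1/\sqrt2$, and the jump $\lambda'$ of $-W'$ is at most $\sqrt2$. This value is attained by
\[
W_*(x)=Q(|x|+x_*),\qquad\cosh x_*=\sqrt2 .
\]
Thus $\Lambda(\{0\})=\sqrt2$, and (ii) applies.

The wave built from $W_*$ has $u_n^2\le\frac12$ for large $|n|$. So $u\le\frac12G*u+G*f$ for some finitely supported $f\geq0$. Iterating this inequality shows that $u$ is summable. $\square$

\medskip
Without sources,~(\ref{cont}) is the equation of~\cite{dikande} in scaled form. Its bounded nonnegative solutions are the constants $0$ and $1$, the positive elliptic waves, and the translates of $Q$. Since $U$ is then bounded in $C^2$, compactness shows that as $\nu\to0$ every spike-free wave is uniformly close to one of these on each $x$-interval of fixed length. For large $C$, part (iii) says that this list is complete precisely up to the frequency
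\begin{equation}
\nu_c=\frac{1+O(C^{-1/2}\ln C)}{\sqrt2\,C}. \label{nuc}
\end{equation}
Above $\nu_c$ there is a soliton of height close to $1$, whereas the continuum soliton has height $\sqrt{2\nu}$. At fixed $\lambda<\sqrt2$, its background $U$ is at most $W_*+O(\eta)$. It therefore tends to the peaked profile $Q(|x|+x_\lambda)$, where $x_\lambda>x_*$ and $-2Q'(x_\lambda)=\lambda$. The source weight is that of one lattice site, whereas in~\cite{cgmm} it comes from a continuum ansatz for the core.

Smooth initial data do not produce spikes on the time scale of the NLSE, whatever the range. Write $\|f\|_h^2=h\|f\|^2$.

\medskip
\noindent\textit{Theorem 2.} Let $\frac12<s\le4$, and let $\Psi\in C([0,T];H^s(\mathbb R))$ solve $-i\Psi_\tau+\Psi_{xx}+|\Psi|^2\Psi=0$. Let $\psi$ solve~(\ref{dnls}) with $\psi_n(0)=\epsilon\Psi(0,hn)$. For small $\nu$ and $0\le\tau\le T$,
\[
\|\epsilon^{-1}\psi(\tau/\nu)-\Psi(\tau,h\,\cdot)\|_h\le K\nu^{s/4}.
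\]
Here $K$ and the bound on $\nu$ depend only on $B$, $s$, $T$ and $\sup_\tau\|\Psi\|_{H^s}$.

\smallskip
\noindent\textit{Proof.} We use the Wiener norm, as is customary for envelope equations~\cite{colin}. Let $\|f\|_W$ be the mean of $|\hat f|$ over the Brillouin zone. It is an algebra norm, dominates the supremum, and is preserved by the linear flow. Sampling obeys
\begin{gather*}
\|F(h\,\cdot)\|_W\le K\|\hat F\|_{L^1},\\
\|F(h\,\cdot)\|_h\le K(\|F\|_{L^2}+h^s\|F\|_{H^s}).
\end{gather*}
Applied to $F$, the lattice and continuum linear flows differ by the samples of a function with Fourier transform $(e^{i\tau\sigma(\xi)}-e^{i\tau\xi^2})\hat F$. By Lemma~1 this multiplier is at most $\min\{2,K\nu\xi^4\}$ in modulus. For $F$ bounded in $H^s$, the difference is therefore $O(\nu^{s/4})$ in $\|\cdot\|_h$. By the Cauchy-Schwarz inequality it is uniformly $o(1)$ in $\|\cdot\|_W$.

Subtract the two Duhamel formulas and apply these bounds to $F=\Psi(0)$ and $F=|\Psi|^2\Psi$. The remaining term is the lattice flow applied to the difference of the two cubic terms. Gronwall's inequality in $\|\cdot\|_W$, with a continuity argument, keeps the error below $1$ on $[0,T]$. The cubic term is then uniformly Lipschitz in $\|\cdot\|_h$, and Gronwall's inequality in that norm gives the claim. $\square$

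\medskip
For nearest neighbors and $s=1$ this is the rate $h^{1/2}$ of~\cite{hong}. Here one constant serves all potentials~(\ref{hyp}).

We turn to the solitons and their stability. A set in $\ell^2$ is \emph{stable} if solutions that start close enough to it stay arbitrarily close to it for all time. We use the argument of Cazenave and Lions~\cite{cl}, applied to lattice ground states in~\cite{weinstein}. Minimize $H$ at power $N$ within a closed region $\Omega$. Suppose that the minimizers keep a positive distance from the complement of $\Omega$, and that every minimizing sequence approaches them. Then they form a stable set. Otherwise, solutions starting ever closer would reach a fixed small distance from this set, and after normalization to power $N$ they would form a minimizing sequence.

Pairing~(\ref{stat}) with a localized wave gives
\begin{gather}
\nu N=\tfrac12\sum\phi_n^4-H, \label{id1}\\
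-2H\le\nu N\le\sum\phi_n^4\le N\max\phi_n^2 . \label{id2}
\end{gather}
At a site which is not a spike,~(\ref{stat}) gives $\phi_n\le2(p*\phi)_n$, hence
\begin{equation}
\phi_n^2\le4BN/C . \label{low}
\end{equation}

We also need a standard compactness fact. Let $F(t)$ be $t^2/2$ or the truncation $\int_0^t\min\{t',\frac12\}dt'$, and put $H_F=\langle\psi,A\psi\rangle-\sum F(|\psi_n|^2)$. Then every minimizing sequence of $H_F$ at power $N$ has a subsequence that converges after translations.

To see this, note that the infimum $\mathcal H$ is negative, as broad trial states show. So the sequence does not tend to zero uniformly, and translates converge weakly to some $\phi\ne0$. Since $F(t)/t$ is strictly increasing, rescaling gives $H_F(\psi)>\mathcal H\|\psi\|^2/N$ for $0<\|\psi\|^2<N$. Power and energy split asymptotically between $\phi$ and the remainder~\cite{bl}. Thus $\|\phi\|^2<N$ would give $\mathcal H>\mathcal H$.

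In all the minimization problems below, $|\phi|$ is a minimizer whenever $\phi$ is. Once $|\phi|$ is known to be a wave, it is strictly positive because $p_1>0$. Equality of the two energies then forces $\phi$ to have constant phase. We may therefore consider only $\phi\ge0$.

\medskip
\noindent\textit{Theorem 3.} There is $c_0=c_0(B)>0$ such that, for $0<N\le c_0C$, the minimizers of $H$ among spike-free states of power $N$ form a nonempty stable set $\mathcal M^{\rm b}_N$. Up to a constant phase, each is a wave satisfying
\begin{gather}
\sup_n|u_n-Q(hn-y)|\le K\nu\quad\text{for some }y, \label{prof}\\
N=4C\sqrt\nu\,(1+O(\nu)). \label{power}
\end{gather}
Conversely, a spike-free localized wave that locally minimizes $H$ at fixed power has $N\le KC$.

\smallskip
\noindent\textit{Proof.} Minimize the truncated energy $H_F$ over all states of power $N$. A minimizer $\phi\ge0$ solves
\[
\big(1+\nu-\min\{\phi_n^2,\tfrac12\}\big)\phi_n=(p*\phi)_n,
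\]
and $\nu N\ge-\mathcal H>0$ because $tF'(t)\ge F(t)$. So~(\ref{low}) holds at every site, and $\phi_n^2\le4Bc_0\le\frac14$ if $c_0$ is small. The truncation is therefore inactive. This proves existence and stability, and~(\ref{id2}) gives $\nu\le4Bc_0$.

Let $\nu_N=(N/4C)^2$, and normalize the trial state $Q(n\sqrt{\nu_N}/C)$ to power $N$. We have $\omega(q)\le2C^2(1-\cos q)$, while $Q^2$, $Q'^2$ and $Q^4$ have integrals $4$, $\frac43$ and $\frac{16}3$. The trial energy is thus at most $-(\frac13-O(c_0))\nu_NN\le-\frac14\nu_NN$. By~(\ref{id2}), $\nu\ge\nu_N/2$, so
\[
\|u\|_h^2=N/(C\sqrt\nu)\le4\sqrt2<6 .
\]

To prove~(\ref{prof}), take any sequence of potentials~(\ref{hyp}) and spike-free waves with $\|u\|_h^2\le6$ and $\nu\to0$. It suffices to find a subsequence along which the left side of~(\ref{prof}) is $O(\nu)$. From $u=G*u^3$ we get $\max u\ge1$, and we place the maximum at $n=0$. By Theorem~1, a subsequence of the profiles $U$ converges locally to a nonzero nonnegative $L^2$ solution of $U''=U-U^3$, which must be $Q$. The convergence is uniform. If it were not, translates would converge to a second copy of $Q$, giving $\liminf\|u\|_h^2\ge8$.

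Put $v_n=Q(hn-y)$ and $\zeta=u-v$. Since $Q'(1)\ne0$, we can choose $y\to0$ so that $\zeta$ vanishes at the site nearest to $x=1$. By Taylor's formula and~(\ref{hyp}), the residual $\rho=\nu^{-1}Av+v-v^3$ is $O(\nu)$ both uniformly and in $\|\cdot\|_h$. Moreover
\begin{equation}
\zeta=G*\big((3v^2+3v\zeta+\zeta^2)\zeta-\rho\big). \label{err}
\end{equation}
Suppose $\|\zeta\|_\infty/\nu\to\infty$, and let $z=\zeta/\|\zeta\|_\infty$. By~(\ref{split}) and~(\ref{g2}), $z_n=Y(hn)+o(1)$ uniformly, where $Y=\mathcal E(3v^2z)$. The functions $Y$ are uniformly Lipschitz and bounded by $Ke^{-|x|}$. A subsequence converges uniformly to a decaying solution of $-Y''+Y=3Q^2Y$ with $\sup|Y|=1$ and $Y(1)=0$. Its Wronskian with $Q'$ vanishes, so it is a multiple of $Q'$. This contradicts $Q'(1)\ne0$ and proves~(\ref{prof}).

Now~(\ref{err}) gives $\|\zeta\|_h\le K\nu+K\nu^2\|\zeta\|_h$, so $\|\zeta\|_h\le K\nu$. As $\|v\|_h^2=4+O(h^2)$, we obtain~(\ref{power}).

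For the converse, the form of $A+\nu-3\phi^2$ is nonnegative on sequences orthogonal to $\phi$. Test it on the real and imaginary parts of $f\phi$, where
\[
f_n=e^{iqn}-a(q),\qquad a(q)=N^{-1}\sum_n\phi_n^2e^{iqn}.
\]
Using~(\ref{stat}), we find
\[
2\sum_n|f_n|^2\phi_n^4\le\tfrac12\sum_{n,m}p_{n-m}|f_n-f_m|^2\phi_n\phi_m\le\omega(q)N .
\]
With~(\ref{id2}) this gives $2\nu(1-|a(q)|)^2\le C^2q^2$. Hence $|a(q)|\ge1-2^{-1/2}$ for $|q|\le h$, where $h\le1$ because $\nu\le\frac12$. Parseval's identity yields $\sum\phi_n^4\ge cN^2h$, so $\max\phi_n^2\ge cNh$. On the other hand $\max\phi_n^2\le K\nu$, by Theorem~1 for small $\nu$ and trivially otherwise. Thus $N\le KC\sqrt\nu\le KC$. $\square$

\medskip
The narrow solitons are governed by the scale
\[
\mu=(54C^2)^{-1/5},
\]
which satisfies $4C(\frac32\mu)^{3/2}\mu=1$ and
\begin{equation}
\min_{\nu>0}\Big(\nu+\frac1{4C\nu^{3/2}}\Big)=\frac52\mu . \label{mu}
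\end{equation}
A \emph{ground state} is a global minimizer of $H$ at fixed power.

\medskip
\noindent\textit{Theorem 4.} Let $0<\gamma<1$, and let $C$ be large enough in terms of $B$ and $\gamma$.

(i) Let $N\ge1+(\frac52+\gamma)\mu$. The minimizers of $H$ among states of power $N$ with $\sum_{n\ne0}|\psi_n|^2\le\mu$ form a nonempty stable set $\mathcal M^{\rm n}_N$. Up to a constant phase, each is a wave with one spike.

(ii) No localized wave with a spike has power $N\le1+(\frac52-\gamma)\mu$.

(iii) There is $N_c=2+O(1/C)$ such that the ground states lie in $\mathcal M^{\rm b}_N$ for $N<N_c$, and are translates of elements of $\mathcal M^{\rm n}_N$ for $N>N_c$. At $N=N_c$ there are ground states of both kinds.

\smallskip
\noindent\textit{Proof.} Throughout, $\chi=\phi-\phi_0\delta_0$, $w=\langle p,\chi\rangle$ and $I=\phi_0^2$, and $o(1)$ refers to $C\to\infty$. For $\phi\ge0$,
\begin{equation}
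H(\phi)=I-\tfrac12I^2-2\sqrt I\,w+H(\chi). \label{hsplit}
\end{equation}

(i) Let a minimizing sequence converge weakly to a limit of power $N-b$, and let $\phi$ be the modulus of this limit. Then $I\ge N-\mu$ and $0\le b\le\mu$. By the splitting of the energy, the infimum is at least $H(\phi)-b^2/2$. Raising $I$ by $b$ produces an admissible state. By~(\ref{hsplit}) this lowers $H$ by at least $(N-\mu-1)b\ge\frac32\mu b$. Hence $\frac32\mu b\le b^2/2$, which forces $b=0$. So minimizing sequences are precompact, and the minimizers form a nonempty compact set.

It remains to exclude a minimizer $\phi\ge0$ with $\|\chi\|^2=\mu$. It would satisfy
\[
(A+\nu)\phi-\phi^3=\alpha\phi_0\delta_0
\]
with a multiplier $\alpha\ge0$. The equation at the origin gives $\nu\ge N-\mu-1>0$. At the other sites~(\ref{stat}) and~(\ref{low}) hold. Put
\[
z=N-\mu-1-4BN/C\ \ge\ z_0=(\tfrac32+\tfrac\gamma2)\mu .
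\]
Then $(A+z)\chi\le\phi_0\,p$ at every site, including the origin, where the left side is $-w$. Since $(A+z)^{-1}$ preserves order,
\begin{equation}
\mu\le N\|(A+z)^{-1}p\|^2 . \label{res}
\end{equation}
The norm decreases with $z$. If $N\le1+\gamma/4$, apply~(\ref{g3}) at frequency $z_0$. It bounds the right side of~(\ref{res}) by
\[
\frac{(1+\gamma/4)(1+o(1))}{4Cz_0^{3/2}}=\frac{1+\gamma/4+o(1)}{(1+\gamma/3)^{3/2}}\,\mu<\mu .
\]
If $N>1+\gamma/4$, then $z\ge\gamma N/10$, and the right side is at most $NB/(Cz^2)\le100B/(\gamma^2C)<\mu$. Both cases contradict~(\ref{res}). So the constraint is inactive, the minimizers solve~(\ref{stat}) with $\nu\ge N-\mu-1>0$, and they form a stable set.

(ii) Suppose $N\le1+\frac52\mu$, with a spike at the origin. Since $w\le\|p\|\sqrt N$, equation~(\ref{stat}) gives $I=1+\nu-O(C^{-1/2})$. As $C^{-1/2}=o(\mu)$, we get $\nu=O(\mu)$ and $I=1+o(1)$. Also $\phi=\nu^{-1}G*\phi^3\ge\nu^{-1}\phi_0^3G$. By~(\ref{split}), (\ref{g1}) and~(\ref{g3}),
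\[
\|\chi\|^2\ge\frac{I^3(\|\Gamma\|^2-\Gamma_0^2)}{\nu^2(1+\nu)^2}=\frac{1+o(1)}{4C\nu^{3/2}} .
\]
Adding $I$ and using~(\ref{mu}) gives $N\ge1+(\frac52-o(1))\mu$.

(iii) Ground states exist and have $H<0$, so they are waves by~(\ref{id1}). A single-site trial state gives $H\le N-N^2/2$, so $\nu\ge N-2$ by~(\ref{id2}).

If a ground state has no spike, then $\nu\le\frac12$ and $N\le\frac52$. By~(\ref{id2}) and~(\ref{low}), $N\le2+10B/C$, and the state lies in $\mathcal M^{\rm b}_N$.

If it has a spike, place its maximum at the origin and put $b=\|\chi\|^2$. We claim that $\nu-b\ge cN$. Since $I\ge\nu\ge N-2$, we have $b\le2$, which proves the claim for $N\ge5$. For $N\le5$,~(\ref{id1}) and $H\le N-N^2/2$ give $1+\nu\ge I+b^2/(2N)$. Equation~(\ref{stat}) at the origin gives
\[
1+\nu-I=w/\sqrt I\le\sqrt{2Bb/C}.
\]
So $b=O(C^{-1/3})$, while $\nu\ge I^2/(2N)\ge1/40$ by~(\ref{id1}). The claim follows.

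Pairing~(\ref{stat}) with $\chi$ now gives
\[
(\nu-b)b\le\sqrt I\,w\le\sqrt{NBb/C}.
\]
Hence $b\le K/(NC)<\mu$ and $\sqrt I\,w\le K/C$. By~(\ref{hsplit}) and $H<0$ we get $I-I^2/2\le K/C$, so $N\ge2-K/C$. The state therefore lies in $\mathcal M^{\rm n}_N$.

Finally, $v=\phi/\sqrt N$ minimizes $\langle v,Av\rangle-\frac N2P(v)$ over unit vectors, where $P(v)=\sum|v_n|^4$. Adding the minimality inequalities for two values of $N$ shows that $P$ is nondecreasing in $N$. We have found $P\le4B/C$ without a spike and $P\ge\frac12$ with one. So the type changes at a single power $N_c$, and $|N_c-2|\le K/C$. Ground states with $N\to N_c$ from either side give minimizing sequences at $N_c$. By compactness both types occur there. $\square$

\medskip
Theorems~3 and~4 prove that broad and narrow stable solitons coexist throughout
\begin{equation}
1+(\tfrac52+\gamma)(54C^2)^{-1/5}\le N\le c_0C . \label{window}
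\end{equation}
The lower end is asymptotically sharp. For local minimizers of the energy, the upper end has the right order. Part (iii) also shows that the uniqueness of ground states, conjectured by Weinstein for nearest-neighbor lattices~\cite{weinstein}, does not extend to LR dispersion.

The continuum approximation thus has three distinct limits when $C$ is large. Its soliton stops being the ground state at $\nu\simeq1/(4C^2)$. It stops describing all waves at $\nu\simeq1/(\sqrt2C)$. The soliton itself remains accurate and stable up to a small frequency that does not depend on the range.

Our constants are not explicit, so we do not recover the numerical onset of bistability at $-\ln r\approx1.7$~\cite{johansson,cgmm}. Sign-changing standing waves and potentials with infinite fourth moment are not covered. Stability is proved for sets of minimizers, not for individual orbits.

To compare the two potentials, we restore the units and the lattice spacing $d$. The sound speed of~\cite{dikande} is $C_L(r)=d\sqrt J\,C$, and for large $C$
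\[
\nu_c\simeq\frac{J^{3/2}d}{\sqrt2\,C_L(r)},\qquad N_c\simeq\frac{2J}g .
\]
For infinite extent, $C^2=(1+r)/[2(1-r)^2]$, so $\nu_c\simeq J_o(1-r)/\sqrt2$ as $r\to1$. For the MKB potential at $r=1$, $C^2=(L+1)(2L+1)/12$, so $\nu_c\simeq\sqrt3\,J_o/L$ for large $L$. The finite-extent KB potential has the same $C$ as the MKB potential, and both of its thresholds are smaller by the factor $1-r^L$. Its edge anomaly is therefore a change of units, while spikes and bistability are common to both potentials.

\end{document}
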